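\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}{\mathsf{j}}
\newcommand{\eps}{\varepsilon}
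\DeclareMathOperator{\dv}{div}

\title{Large deviations for singular graphon mean-field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusions on the torus that interact along the edges of a graph, through a singular pair potential and through a drift that depends nonlinearly on the local empirical measure. The graphs converge to a graphon after rescaling, and their degrees may diverge arbitrarily slowly. We prove large deviation bounds of Dawson--G\"artner type for the flow of empirical measures. For logarithmic singularities we obtain a full large deviation principle. It covers the two-dimensional Coulomb gas and the Keller--Segel system in the whole subcritical range, where it appears to be new even on the complete graph. For every stable potential with integrable gradient, in particular the Coulomb potential in any dimension, the upper bound holds in full, and the lower bound matches it at every path that satisfies an integrability condition. The proof replaces commutator estimates by an integration by parts along lines.
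\end{abstract}

\section{Introduction}

\paragraph{Motivation for singular interactions on networks.}
In many models from physics and biology, each particle feels only some of the others, and the force between two particles blows up when they meet. The theory of graphon particle systems addresses the first feature. Coppini, De Crescenzo and Pham \cite{CDP} proved a law of large numbers and propagation of chaos on dense graphs, for coefficients that are Lipschitz functions of the local empirical measure. They leave sparse graphs and singular forces for later study. Jabin, Poyato and Soler \cite{JPS} treat sparse graphs, and single out the Lipschitz assumption as the main unresolved issue.

A law of large numbers describes the typical evolution. A large deviation principle (LDP) gives the probability of every evolution on the exponential scale, and so describes much more completely how the graph acts on the dynamics. For singular forces this problem is difficult even on the complete graph. On a general graph, two further obstacles appear. First, test functions must depend on the vertex. A pair potential $g$ then enters through the expression
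\[
\big(\psi^i(x_i)-\psi^j(x_j)\big)\cdot\nabla g(x_i-x_j),
\]
whose first factor does not vanish when $x_i=x_j$. This cancellation is the basis of the commutator estimates used for Coulomb and Riesz forces. Second, an adjacency matrix has negative eigenvalues, so the interaction energy does not define a norm, even when $\hat g\ge0$.

\paragraph{Contributions of this work.}
We consider an even potential $g$ on the torus $\T$, $d\ge2$, and assume only that
\[
g\in W^{1,1}(\T),\qquad \int_{\T} e^{-\beta g}<\infty\quad\text{for some }\beta>\tfrac12 .
\]
We allow in addition a drift $b$ that is merely continuous in the position and in the local empirical measure. The rate function of a flow $\mu=(\mu^u_t)$, indexed by the labels $u\in[0,1]$ of the limit graphon $G$, is the cost of its initial condition plus the least value of $\frac14\iiint|c|^2\mu$ over the controls $c$ such that
\begin{equation}\label{eq:formal}
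\partial_t\mu^u=\Delta\mu^u+\dv\Big(\mu^u\int_0^1G(u,u')\,\nabla g*\mu^{u'}\dd u'\Big)-\dv\big(\mu^u(b+c)\big).
\end{equation}
Theorem \ref{thm:main} establishes three facts.
\begin{enumerate}
\item The large deviation upper bound holds for all closed sets.
\item The lower bound holds at every flow in $L^3_{t,u}L^p_x$, where $p\le3$ depends on the singularity of $\nabla g$. For the three-dimensional Coulomb potential, $p=9/5$.
\item If $\nabla g$ belongs to weak $L^d$, every flow of finite cost is of this kind, and the full LDP holds. This includes the planar Coulomb gas, and the Keller--Segel system for all sensitivities $\chi<8\pi$.
\end{enumerate}
No sign is imposed on $\Delta g$, on $\hat g$, or on the spectrum of the graph.

The main idea is to avoid estimating the singular force. Let $V$ be the potential felt by one particle. Since $V\in W^{1,1}$, it is bounded on most lines parallel to a coordinate axis. On such a line we integrate by parts against $e^V$, which removes $\nabla V$. The indicator function of the good lines costs nothing, because it is constant in the direction of differentiation. The chain rule for the entropy, applied in two opposite orders, shows that few particles sit on bad lines. This argument gives both bounds. Attractive potentials are handled by a random orientation of the edges.

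The results have limits. The graph is undirected and the noise is additive. For singularities stronger than logarithmic, the initial law is a local Gibbs measure, and we do not prove the lower bound at flows of finite cost outside $L^3_{t,u}L^p_x$. In particular, the full LDP for the Coulomb gas in dimension $d\ge3$ remains open.

\paragraph{Existing literature.}
The LDP for exchangeable diffusions with regular coefficients is due to Dawson and G\"artner \cite{DG}; see \cite{BDF} for the approach through controlled processes. On graphs, LDPs were obtained for regular pairwise interactions in \cite{CDG,OR,DM}. Propagation of chaos on sparse graphs is studied in \cite{JPS,CT,LYZ}. Wang, Zhao and Zhu \cite{WZZ} prove a mean-field limit for singular kernels with weights carried by the vertices. We know of no LDP for singular forces with weights carried by the edges.

On the complete graph, Hoeksema, Holding, Maurelli and Tse \cite{HHMT} prove the LDP for subcritical singular drifts. Fontbona \cite{Fon} studies logarithmic repulsion on the line, and Chen and Ge \cite{CG} treat the planar vortex model. The closest result is that of Hess-Childs \cite{HC}, for repulsive Riesz potentials $|x|^{-s}$ with $0\le s<d-2$. He obtains an upper bound and a partial lower bound, and a full LDP in the logarithmic case $s=0$, $d\ge3$. His initial conditions differ from ours. Here the range is extended to $s<d-1$, which passes the Coulomb exponent, and also to attractive potentials and to graphs.

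For the law of large numbers with singular forces on the complete graph we refer to \cite{Ser,BJW} and to the recent works \cite{Ros,NS,WZ}. Several of our tools are borrowed. The modulated free energy, its restriction to the short-range part of the potential, and the threshold for attraction come from Bresch, Jabin and Wang \cite{BJW}, who build on \cite{Yau,Ser}. The lower bound follows the scheme of tilting and approximation of \cite{KOV}. The a priori estimates use the forward-backward martingales of Lyons and Zheng \cite{LZ}. Defining a weighted gradient line by line is classical for Dirichlet forms \cite{AR}.

\paragraph{Outline of the paper.}
Section \ref{s:system} introduces the particle system and the assumptions. Section \ref{s:rate} collects facts on graphons and entropy and defines the rate function. The main theorem is stated and proved in Section \ref{s:ldp}. Four auxiliary proofs are given in the Appendix.

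\paragraph{Notations.}
We set $\T=\R^d/\mathbb Z^d$, $I=[0,1]$, and $i(u)=\lceil Nu\rceil$ for $u\in(0,1]$. Measures are identified with their densities, and $\langle\cdot,\cdot\rangle$ pairs functions with measures. The relative entropy is $H(\cdot|\cdot)$, and $S(f)=\int f\log f\ge0$. We use the convex functions
\[
\ell(h)=h\log h-h+1,\qquad \Psi(z)=e^{-z}-1+z,\qquad
\Phi(z)=\begin{cases}z^2,&|z|\le1,\\2|z|-1,&|z|>1.\end{cases}
\]
They satisfy $zh\le\ell(h)+e^z-1$, $\Phi(z+z')\le2\Phi(z)+2\Phi(z')$ and $\Phi\le C\Psi$. We fix an even smooth probability mollifier $\eta_\eps$. For $V\in W^{1,1}(\T)$ and $1\le k\le d$, let
\[
M_kV(x)=\int_0^1\big(|V|+|\partial_kV|\big)(x+se_k)\dd s .
\]
This function is constant along $e_k$. It satisfies $|V|\le M_kV$ a.e., $\int M_kV\le\|V\|_{W^{1,1}}$, and $M_k(V*\nu)\le(M_kV)*\nu$ for $\nu\ge0$. Constants $C$ do not depend on $N$, and all estimates are meant for $N$ large.

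\section{Particle systems with singular graphon interactions}\label{s:system}

The graph is described by a symmetric matrix $(\xi^N_{ij})_{i,j\le N}$, with entries in $[0,1]$ and zero diagonal. Its degrees are $N_i=\sum_j\xi^N_{ij}$. Given a scale $D_N$, we put
\[
w_{ij}=\xi^N_{ij}/D_N,\qquad G_N(u,u')=N\,w_{i(u)i(u')} .
\]

\begin{Assumption}\label{A:graph}
We have $0<N_i\le D_N$ and $D_N\to\infty$. Moreover $\|G_N-G\|_\square\to0$, where $G$ is bounded, symmetric and nonnegative, and $\|G(u,\cdot)\|_1>0$ for a.e.\ $u$.
\end{Assumption}

Here $\|G\|_\square=\sup_{B,B'\subset I}|\int_{B\times B'}G|$ is the cut norm. Note that $\sum_jw_{ij}\le1$, $w_{ij}\le1/D_N$ and $\|G(u,\cdot)\|_1\le1$.

\begin{Assumption}\label{A:coef}
The function $b:\T\times\mathcal P(\T)\to\R^d$ is continuous, hence bounded. The potential $g\in W^{1,1}(\T)$ is even, and $\int e^{-\beta g}<\infty$ for some $\beta>1/2$.
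\end{Assumption}

Let $\eps_N\to0$ be any positive sequence, and write $q^N=q*\eta_{\eps_N}$ for any function $q$. This cutoff may vanish as fast as we like, and it is removed in Remark \ref{r:cutoff}. With the energy and the local empirical measures
\[
U_N(x)=\sum_{i<j}w_{ij}\,g^N(x_i-x_j),\qquad \nu^{i,N}_t=\frac1{N_i}\sum_j\xi^N_{ij}\,\delta_{X^j_t},
\]
the particles solve
\begin{equation}\label{eq:sys}
\mathrm dX^i_t=-\nabla_iU_N(X_t)\dd t+b(X^i_t,\nu^{i,N}_t)\dd t+\sqrt2\dd W^i_t,\qquad 0\le t\le T,
\end{equation}
where the $W^i$ are independent Brownian motions. By Girsanov's theorem the law $\Pb^N$ of $X$ is determined by its initial law $\Pb^N_0$.

Let $\Mc$ be the set of probability measures $\mu=\mathrm du\,\mu^u(\mathrm dx)$ on $I\times\T$ with uniform first marginal. It is a compact metric space for weak convergence. A configuration $x$ defines the element $\delta^N_x=\mathrm du\,\delta_{x_{i(u)}}$ of $\Mc$. We study the flow
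\[
\mu^N=(\delta^N_{X_t})_{t\le T}\in C([0,T];\Mc).
\]

\begin{Assumption}\label{A:init}
The initial law is $\Pb^N_0=Z_N^{-1}\exp\big(-\kappa U_N(x)-N\Gamma(\delta^N_x)\big)\dd x$, with $\Gamma$ continuous on $\Mc$. Either $\kappa=1$, or $\kappa=0$ and $\int e^{a|g|}<\infty$ for some $a>0$.
\end{Assumption}

\begin{Remark}\label{r:ex}
(1) Dense graphs correspond to $D_N=N$. For $g=0$ we then recover the system of \cite{CDP}, on the torus and with constant diffusion. Assumption \ref{A:graph} also holds, with $G\equiv1$, for $D_N$-regular graphs whose nontrivial eigenvalues are $o(D_N)$, however slowly $D_N$ diverges.

(2) Assumption \ref{A:coef} holds for the periodic Riesz potentials $g\sim|x|^{-s}$, $0<s<d-1$, and for repulsive logarithmic potentials of any strength. This includes the Coulomb potential in every dimension. It holds for $g\sim\lambda\log|x|$ when $\lambda<2d$. For the planar Keller--Segel potential $\frac{\chi}{2\pi}\log|x|$, this is the condition $\chi<8\pi$.

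(3) The case $\kappa=1$ describes local Gibbs states, and $\Gamma=0$ gives the Gibbs measure. The case $\kappa=0$ with $\Gamma$ linear describes independent initial positions. It is allowed for all logarithmic singularities.
\end{Remark}

\section{Graphon formulation of the rate function}\label{s:rate}

\subsection{Graphons}

For $\mu\in\Mc$ and an even kernel $q$, define
\[
(G\mu)^u=\int_IG(u,u')\mu^{u'}\dd u',\qquad [G\mu]^u=\frac{(G\mu)^u}{\|G(u,\cdot)\|_1},\qquad
\Ec_q(\mu)=\frac12\int_I\langle q*(G\mu)^u,\mu^u\rangle\dd u .
\]
We write $\Ec=\Ec_g$. Observe that $(G_N\delta^N_x)^u=\sum_jw_{i(u)j}\delta_{x_j}$, and that its normalization is the local empirical measure of the vertex $i(u)$.

\begin{Lemma}\label{l:local}
Suppose that $\delta^N_{x}\to\mu$, where $x$ depends on $N$. Then $(G_N\delta^N_x)^u\to(G\mu)^u$ and $[G_N\delta_x^N]^u\to[G\mu]^u$ weakly, in measure with respect to $u$. For $q$ smooth and even, $\frac1N\sum_{i<j}w_{ij}q^N(x_i-x_j)\to\Ec_q(\mu)$. If $\rho\in\Mc$ has a bounded density, then $G_N\rho\to G\rho$ in $L^1(I\times\T)$.
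\end{Lemma}

\begin{proof}
The norm of $G_N-G$ from $L^\infty(I)$ to $L^1(I)$ is at most $4\|G_N-G\|_\square$, see \cite[Lemma 8.11]{Lov}. This gives the last claim, and lets us replace $G_N$ by $G$ in the others. For continuous $\varphi$, the functions $u'\mapsto\varphi(x_{i(u')})$ converge weakly-$*$ in $L^\infty(I)$ to $\langle\varphi,\mu^{u'}\rangle$. Testing against $G(u,\cdot)$ gives the first claim. The energy is therefore $\frac12\int q*(G\mu)^u(x_{i(u)})\dd u+o(1)$. It converges, because convergence in $\Mc$ extends to bounded test functions that are measurable in $u$ and continuous in $x$.
\end{proof}

Since the lemma holds for every sequence of configurations, it also holds for random configurations, with convergence in probability.

\subsection{Entropy and energy}

Let $\bar\rho=\rho^1\otimes\dots\otimes\rho^N$ and $f$ be densities on $(\T)^N$, and fix a total order on the particles. Denote by $h_i\rho^i$ the conditional density of $x_i$, under $f$, given the earlier coordinates. Set $H_i=\E_f\int\ell(h_i)\rho^i$. The chain rule states that $\sum_iH_i=H(f|\bar\rho)$. If the function $\varphi_i$ on $\T$ depends only on the earlier coordinates, Young's inequality gives
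\begin{equation}\label{eq:chain}
\E_f\langle\varphi_i,\delta_{x_i}-\rho^i\rangle=\E_f\int\varphi_i(h_i-1)\rho^i\le H_i+\E_f\int\Psi(-\varphi_i)\rho^i .
\end{equation}

Fix numbers $\frac12<\gamma<\beta'<\beta$. The next lemma is what allows us to reach the exponent $1/2$.

\begin{Lemma}\label{l:orient}
There exist a random total order on the particles and random weights $a_{ij}\ge0$, which vanish unless $j$ precedes $i$, such that
\[
\sum_ja_{ij}\le\beta',\qquad a_{ij}\le Cw_{ij},\qquad \E[a_{ij}]=\gamma w_{ij}.
\]
Consequently, if $q\ge0$ is even, $\varphi^1,\dots,\varphi^N$ are functions on $\T$ bounded by $L$, and $f$ is any density, then
\begin{equation}\label{eq:stab}
\E_f\Big[\sum_i\varphi^i(x_i)+2\gamma\sum_{i<j}w_{ij}q(x_i-x_j)\Big]\le S(f)+\sum_i\log\Big(\int e^{\varphi^i}+e^L\int(e^{\beta q}-1)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
See Appendix \ref{a:orient}.
\end{proof}

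Taking $\varphi^i=0$ and $q=(g^-)^N$, we find
\begin{equation}\label{eq:coer}
S(f)+\E_fU_N\ge\Big(1-\frac1{2\gamma}\Big)S(f)-CN .
\end{equation}

We shall split the potential. Let $T_Lg=(g\wedge L)\vee(-L)$, and put
\begin{equation}\label{eq:split}
g=g_0+g_1,\qquad g_1=(T_Lg)*\eta_\delta .
\end{equation}
The part $g_1$ is smooth. If we let $\delta\to0$ and then $L\to\infty$, dominated convergence gives
\begin{equation}\label{eq:small}
\|g_0\|_1+\int(e^{\beta g_0^-}-1)\to0,\qquad\text{hence}\qquad\int\Psi(\beta g_0)\to0 .
\end{equation}

Let $\Sc(\mu)=\int_IS(\mu^u)\dd u$. If $\Sc(\mu)<\infty$, then $\Ec_{g^-}(\mu)<\infty$ by Young's inequality. In the same double limit we then have
\begin{equation}\label{eq:Elim}
\Ec_{g_1}(\mu)\to\Ec(\mu)\in(-\infty,\infty].
\end{equation}
Put $\Fc=\Sc+\kappa\Ec+\Gamma$, with $\Fc=\infty$ where $\Sc=\infty$. The initial cost is $J_0=\Fc-\inf\Fc$. The \emph{block averages} of a family $(\rho^u)_{u\in I}$ are $\rho^i=N\int_{(i-1)/N}^{i/N}\rho^u\dd u$.

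\begin{Proposition}\label{p:static}
(i) If $\delta^N_x\to\mu$ in probability under $f_N$, along some subsequence, then $\liminf\frac1NH(f_N|\Pb_0^N)\ge J_0(\mu)$ and $\liminf\frac1NS(f_N)\ge\Sc(\mu)$ along this subsequence.

(ii) If $\rho\in\Mc$ has a bounded density and $\bar\rho$ is the product of its block averages, then $\limsup\frac1NH(\bar\rho|\Pb^N_0)\le J_0(\rho)$.
\end{Proposition}

\begin{proof}
See Appendix \ref{a:static}.
\end{proof}

The a priori bounds on the dynamics come from reversibility. We write $\partial_{i,k}$ for the derivative in the $k$-th coordinate of $x_i$.

\begin{Proposition}\label{p:apriori}
The laws of $\mu^N$ are exponentially tight. Moreover, let $\Q$ be a law on paths with $H(\Q|\Pb^N)\le C_1N$, and let $f_t$ be its time marginals. Then there are a constant $C_2$ and a vector field $(A_i(t,x))_{i\le N}$ such that
\[
\sup_tS(f_t)+\E_\Q\int_0^T\sum_i|A_i|^2\dd t\le C_2N,
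\]
and such that, for every bounded measurable $\psi(t,x)$ that is uniformly Lipschitz in the $k$-th coordinate of $x_i$,
\begin{equation}\label{eq:ibp}
\E_\Q\int_0^T\psi A_{i,k}\dd t=\E_\Q\int_0^T\big(\psi\,\partial_{i,k}U_N-\partial_{i,k}\psi\big)\dd t .
\end{equation}
All functions here are evaluated at $(t,X_t)$.
\end{Proposition}

\begin{proof}
See Appendix \ref{a:apriori}.
\end{proof}

\subsection{The rate function}

For a flow $\mu$, put $V^u_t=g*(G\mu_t)^u\in W^{1,1}(\T)$. The product $\mu\nabla V$ in \eqref{eq:formal} need not be integrable. We give a meaning to $\nabla\log\mu+\nabla V$ as a whole.

\begin{Definition}\label{d:force}
A flow $\mu\in C([0,T];\Mc)$ is \emph{admissible} if $\sup_t\Sc(\mu_t)<\infty$ and there is a vector field $A\in L^2(\mathrm dt\,\mathrm du\,\mu^u_t)$ with the following property. For a.e.\ $(t,u)$, each $k$, and a.e.\ line parallel to $e_k$, the function $\mu^u_te^{V^u_t}$ is absolutely continuous on the line, and
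\begin{equation}\label{eq:acl}
\partial_k(\mu e^V)=\mu e^VA_k .
\end{equation}
\end{Definition}

The field $A$ is unique $\mu$-a.e. When $\mu\nabla V$ is integrable, \eqref{eq:acl} says that $\mu A=\nabla\mu+\mu\nabla V$ in the sense of distributions.

\begin{Definition}\label{d:rate}
For an admissible flow $\mu$, set
\[
J(\mu)=J_0(\mu_0)+\frac14\inf_c\int_0^T\!\!\int_I\int_{\T}|c|^2\mu^u_t\dd x\dd u\dd t .
\]
The infimum is over the vector fields $c\in L^2(\mathrm dt\,\mathrm du\,\mu^u_t)$ such that, for every smooth $\varphi(u,x)$ and every $t$,
\begin{equation}\label{eq:ce}
\langle\varphi,\mu_t-\mu_0\rangle=\int_0^t\langle\nabla\varphi\cdot v_s,\mu_s\rangle\dd s,\qquad v^u_s=-A^u_s+b(\cdot,[G\mu_s]^u)+c^u_s .
\end{equation}
Set $J(\mu)=\infty$ if $\mu$ is not admissible or if there is no such $c$.
\end{Definition}

\section{Large deviations of the graphon mean-field system}\label{s:ldp}

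Let $r\ge1$ be such that $\nabla g$ belongs to the weak Lebesgue space $L^{r,\infty}$. For $r=1$ we read this as $\nabla g\in L^1$, which always holds. Define
\begin{equation}\label{eq:class}
\frac1p=1-\frac2{3r},\qquad \Ac_r=\Big\{\mu\in C([0,T];\Mc):\ \int_0^T\!\!\int_I\|\mu^u_t\|_p^3\dd u\dd t<\infty\Big\}.
\end{equation}
For a Riesz potential we may take $r=d/(s+1)$, and for a logarithmic potential $r=d$.

\begin{Theorem}\label{thm:main}
Let Assumptions \ref{A:graph}, \ref{A:coef} and \ref{A:init} hold.
\begin{enumerate}
\item[(i)] For every closed set $F\subset C([0,T];\Mc)$,
\[
\limsup_{N\to\infty}\frac1N\log\Pb^N(\mu^N\in F)\le-\inf_FJ .
\]
\item[(ii)] For every open set $O\subset C([0,T];\Mc)$,
\[
\liminf_{N\to\infty}\frac1N\log\Pb^N(\mu^N\in O)\ge-\inf_{O\cap\Ac_r}J .
\]
\item[(iii)] If $\nabla g\in L^{d,\infty}$, then $\{J<\infty\}\subset\Ac_d$, the level sets of $J$ are compact, and $\mu^N$ satisfies the full large deviation principle with speed $N$ and rate function $J$.
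\end{enumerate}
\end{Theorem}

We work with the local rates
\begin{align*}
\underline J(\mu)&=-\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\Pb^N\big(\mu^N\in B(\mu,\delta)\big),\\
\overline J(\mu)&=-\lim_{\delta\to0}\liminf_{N\to\infty}\frac1N\log\Pb^N\big(\mu^N\in B(\mu,\delta)\big).
\end{align*}
Both are lower semicontinuous, and $\underline J\le\overline J$. We shall prove that $J\le\underline J$ everywhere and that $\overline J\le J$ on $\Ac_r$. In particular, the three functions coincide on $\Ac_r$.

\begin{Remark}[Removing the cutoff]\label{r:cutoff}
The modulus estimate \eqref{eq:modulus} below does not depend on the cutoff $\eps$. For fixed $N$, the laws of $\mu^N$ are therefore tight as $\eps\to0$. Let $\mathbf P^N$ be any limit point, and choose $\eps_N\le1/N$ so that the law of $\mu^N$ is within Prokhorov distance $e^{-N^2}$ of $\mathbf P^N$. The two sequences of laws have the same local rates, and \eqref{eq:modulus} passes to the limit. Hence Theorem \ref{thm:main} holds for $\mathbf P^N$.

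For the Coulomb potential, $g$ is smooth away from the origin, tends to $+\infty$ at the origin, and has Laplacian bounded above away from it. It\^o's formula for the energy then shows that neighbours never collide. So \eqref{eq:sys} is well posed without cutoff, and $\mathbf P^N$ is the law of its empirical flow.
\end{Remark}

\subsection{Upper bound}

\begin{Proposition}\label{p:upper}
For every $\mu\in C([0,T];\Mc)$, we have $J(\mu)\le\underline J(\mu)$.
\end{Proposition}

\begin{proof}
Assume that $\underline J(\mu)<\infty$. Along a subsequence, there are radii $\delta_N\to0$ such that the conditioned laws $\Q^N=\Pb^N(\,\cdot\,|\,\mu^N\in B(\mu,\delta_N))$ satisfy
\[
\limsup\frac1NH(\Q^N|\Pb^N)\le\underline J(\mu).
\]
We write $\E$ for the expectation under $\Q^N$. By Girsanov's theorem under finite entropy \cite{Leo}, there is an adapted process $\alpha$ such that the drift of $X^i$ under $\Q^N$ is that of \eqref{eq:sys} plus $\alpha_i$, and
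\begin{equation}\label{eq:gir}
H(\Q^N|\Pb^N)=H(f_0|\Pb^N_0)+\frac14\E\int_0^T\sum_i|\alpha_i|^2\dd t .
\end{equation}
Let $A_i$ be given by Proposition \ref{p:apriori}. Propositions \ref{p:static}(i) and \ref{p:apriori} show that $\sup_t\Sc(\mu_t)<\infty$.

\medskip
\noindent\textit{Step 1: Limit of the fluxes.}
Let $n_N(t,u,\cdot)$ be the density of $X^{i(u)}_t$. By superadditivity of the entropy, $\int_IS(n_N(t,u,\cdot))\dd u\le C$. So $n_N$ is uniformly integrable, and it converges to $\mu$ weakly in $L^1([0,T]\times I\times\T)$. Consider the fluxes
\[
\fl_N=n_N\,\E[A_{i(u)}\,|\,X^{i(u)}_t=x],\qquad \fl'_N=n_N\,\E[\alpha_{i(u)}\,|\,X^{i(u)}_t=x].
\]
The integrals of $|\fl_N|^2/n_N$ and $|\fl_N'|^2/n_N$ are bounded, so the fluxes are uniformly integrable as well. We pass to a subsequence along which they converge weakly in $L^1$. The functional $\int|\fl|^2/n$ is a supremum of linear functionals, hence weakly lower semicontinuous. The limits are therefore $\mu A$ and $\mu c$, with $A,c\in L^2(\mu)$. By \eqref{eq:gir} and Proposition \ref{p:static}(i),
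\begin{equation}\label{eq:lsc}
J_0(\mu_0)+\frac14\iiint|c|^2\mu\le\underline J(\mu).
\end{equation}
Apply It\^o's formula to $\varphi(u,X^{i(u)}_t)$, use \eqref{eq:ibp} with $\psi=\one_{[0,t]}\partial_k\varphi(u,x_{i(u)})$, and integrate in $u$. This gives
\[
\E\langle\varphi,\mu^N_t-\mu^N_0\rangle=\E\int_0^t\!\!\int_I\nabla\varphi(u,X^i_s)\cdot\big(-A_i+b(X^i_s,\nu^{i,N}_s)+\alpha_i\big)\dd u\dd s,\qquad i=i(u).
\]
By Lemma \ref{l:local} and the uniform continuity of $b$, the limit of this identity is \eqref{eq:ce}. It remains to prove that $A$ satisfies \eqref{eq:acl}.

\medskip
\noindent\textit{Step 2: Convergence of the potential along lines.}
Let $V_i=\sum_jw_{ij}g^N(\cdot-X^j_t)$. We claim that
\begin{equation}\label{eq:lines}
M_k\big(V_{i(u)}-V^u_t\big)(X^{i(u)}_t)\to0\quad\text{in measure under }\mathrm dt\otimes\mathrm du\otimes\Q^N .
\end{equation}
Write $g=g'+g''$, with $g'$ smooth and $\|g''\|_{W^{1,1}}\le\delta$. The contribution of $g'$ tends to zero by Lemma \ref{l:local}. With $q=M_kg''$ and $i=i(u)$, the contribution of $g''$ is at most
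\[
\sum_{j<i}w_{ij}q^N(X^i_t-X^j_t)+\sum_{j>i}w_{ij}q^N(X^i_t-X^j_t)+q*(G\mu_t)^u(X^i_t).
\]
Let $\theta_i(y)=1\wedge\sum_{j<i}w_{ij}q^N(y-X^j_t)$, so that $\int\theta_i\le\delta$. We apply \eqref{eq:chain} with $\rho^i=1$ and $\varphi_i=L\theta_i$, in the natural order. Since $e^{L\theta}-1\le e^L\theta$ for $\theta\in[0,1]$, we get
\[
\frac1N\sum_i\E\,\theta_i(X^i_t)\le\frac1L\Big(\frac{S(f_t)}N+e^L\delta\Big)\le\frac{C_2+e^L\delta}L .
\]
The reverse order gives the same bound for the second sum. The third term is a fixed function with $L^1$ norm at most $T\delta$, and $n_N$ is uniformly integrable. We let $N\to\infty$, then $\delta\to0$, then $L\to\infty$, and obtain \eqref{eq:lines}.

\medskip
\noindent\textit{Step 3: Identification of $A$.}
Let $\varphi$ be smooth on $\T$. Let $\zeta(t,u,x)$ be bounded, measurable, constant along $e_k$, and equal to zero where $M_kV^u_t>L$. For fixed $u$ and $i=i(u)$, we apply \eqref{eq:ibp} to
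\[
\psi=\big(\zeta\,\one_{\{M_kV_i\le L+1\}}\,e^{V_i}\varphi\big)(x_i).
\]
The first two factors do not depend on the $k$-th coordinate of $x_i$, and $\partial_{i,k}U_N=\partial_kV_i(x_i)$. So the terms containing $\partial_kV_i$ cancel, and
\[
\E\int_0^T\!\!\int_I\big(\zeta\,\one_{\{M_kV_i\le L+1\}}e^{V_i}\big)(X^i_t)\,\big(\varphi(X^i_t)A_{i,k}+\partial_k\varphi(X^i_t)\big)\dd u\dd t=0 .
\]
The first factor is bounded, and the second is bounded in $L^2$. By \eqref{eq:lines}, we may replace the first factor by $\zeta e^{V^u_t}$ at the cost of an error $o(1)$. The weak convergence of Step 1 then yields
\[
\iiint\zeta\,e^V\big(\varphi A_k+\partial_k\varphi\big)\mu=0 .
\]
Now $\zeta$ and $L$ are arbitrary, and $M_kV<\infty$ a.e. Hence the integral of $e^V(\varphi A_k+\partial_k\varphi)\mu$ vanishes on a.e.\ line, simultaneously for a countable dense set of $\varphi$. This is \eqref{eq:acl}. So $\mu$ is admissible, and \eqref{eq:lsc} gives $J(\mu)\le\underline J(\mu)$.
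\end{proof}

\subsection{Lower bound}

The next lemma controls the fluctuation of a singular field by the entropy. The error is $o(N)$ for each fixed kernel, which is what Gronwall's lemma requires.

\begin{Lemma}\label{l:fields}
Let $\rho^1,\dots,\rho^N$ be densities with values in $[1/\Lambda,\Lambda]$, and put $m^j=\delta_{x_j}-\rho^j$. Let $0<\beta'<\beta$ be any two numbers, and let $a_{ij}\ge0$ satisfy $\sum_ja_{ij}\le\beta'$ and $a_{ij}\le C_0w_{ij}$. Let $q$ be a kernel with $\iota(q):=\|q\|_1^2+\int\Psi(\beta q)<\infty$. Then, for every density $f$,
\[
\E_f\sum_i\int_{\T}\Psi\Big(\sum_ja_{ij}\,q^N*m^j\Big)\le C\,\iota(q)\,H(f|\bar\rho)+o(N).
\]
The constant $C$ depends only on $\Lambda,\beta,\beta',C_0$ and an upper bound for $\|q\|_1$. The error is uniform in $f$, $(\rho^j)$ and $(a_{ij})$.
\end{Lemma}

\begin{proof}
Take $h_j$ and $H_j$ in the natural order, and let $B_j=\one_{\{h_j(x_j)>2\}}$. We decompose
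\[
m^j=B_j\delta_{x_j}+\big[(1-B_j)\delta_{x_j}-h_j\one_{\{h_j\le2\}}\rho^j\big]+y_j,\qquad y_j=(h_j\one_{\{h_j\le2\}}-1)\rho^j .
\]
For fixed $i$, let $z_1,z_2,z_3$ be the three corresponding parts of $\sum_ja_{ij}q^N*m^j$. With $\lambda=\beta'/\beta$ and $\lambda'=(1-\lambda)/2$, convexity gives
\[
\Psi(z_1+z_2+z_3)\le\Psi(z_1/\lambda)+\Psi(z_2/\lambda')+\Psi(z_3/\lambda').
\]
We also use that $\int\Psi(aq^N)\le\int\Psi(aq)$ for every $a$, by Jensen's inequality.

For the first part, $\Psi(z_1/\lambda)\le\sum_j(a_{ij}/\beta')B_j\Psi(\beta q^N(\cdot-x_j))$. Since $h\le C\ell(h)$ for $h>2$, we have $\E_fB_j\le CH_j$. Hence $\E_f\int\Psi(z_1/\lambda)\le C\iota(q)\sum_ja_{ij}H_j$.

For the third part, $|y_j|\le\Lambda$ and $y_j^2\le C\ell(h_j)\rho^j$. So $z_3$ is bounded, $\Psi(z_3/\lambda')\le Cz_3^2$, and $\E_f\int z_3^2\le C\|q\|_1^2\sum_ja_{ij}H_j$.

For the second part, fix $x\in\T$ and let $Y_j=(a_{ij}/\lambda')(1-B_j)q^N(x-x_j)$. Write $\E_j$ for the conditional expectation given $x_1,\dots,x_{j-1}$. Then $z_2(x)/\lambda'=\sum_j(Y_j-\E_jY_j)$, and
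\[
\E_je^{-(Y_j-\E_jY_j)}=e^{\E_jY_j}\big(1-\E_jY_j+\E_j\Psi(Y_j)\big)\le e^{\E_j\Psi(Y_j)}\le\exp\Big(2\Lambda\int\Psi(a_{ij}q/\lambda')\Big).
\]
The function $\omega(a)=a^{-1}\int\Psi(aq)$ decreases to $0$ as $a\downarrow0$, by dominated convergence. Since $z_2(x)$ has mean zero, we obtain
\[
\E_f\Psi(z_2(x)/\lambda')=\E_fe^{-z_2(x)/\lambda'}-1\le\exp\Big(\frac{2\Lambda\beta'}{\lambda'}\,\omega\Big(\frac{C_0}{\lambda'D_N}\Big)\Big)-1\to0 .
\]
We conclude by summing over $i$, since $\sum_ia_{ij}\le C_0$.
\end{proof}

We call a flow $\rho$ \emph{regular}, with flux $\fl$, if the following conditions hold:
\begin{itemize}
\item $\rho^u_t=\rho^u_0-\int_0^t\dv\fl^u_s\dd s$, and $1/\Lambda\le\rho\le\Lambda$ for some $\Lambda$;
\item $\rho$, $\fl$ and each of their $x$-derivatives are bounded uniformly in $(t,u,x)$;
\item $\fl$ is piecewise constant in time, on a finite grid that does not depend on $u$.
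\end{itemize}
Its control and its cost are
\[
c^u=\frac{\fl^u}{\rho^u}+\nabla\log\rho^u+\nabla g*(G\rho)^u-b(\cdot,[G\rho]^u),\qquad
J(\rho,\fl)=J_0(\rho_0)+\frac14\iiint|c|^2\rho .
\]

\begin{Proposition}\label{p:lower}
For every regular flow, $\overline J(\rho)\le J(\rho,\fl)$.
\end{Proposition}

\begin{proof}
Let $\rho^i_t$ and $\fl^i_t$ be the block averages, and put $v^i=\fl^i/\rho^i$ and $m^i=\delta_{x_i}-\rho^i_t$. Split $g=g_0+g_1$ as in \eqref{eq:split}, with $\|g_0\|_1\le1$ and $\iota(g_0)$ small enough for Step 1 below. In this proof we set
\[
V_i=\sum_jw_{ij}\,g_0^N*m^j,\qquad K(t,x)=\sum_{i<j}w_{ij}\langle g_0^N*m^j,m^i\rangle .
\]
The function $V_i$ does not depend on $x_i$, and $\nabla_iK=\nabla V_i(x_i)$. Let $\Q^N$ be the law of the system with initial law $\bar\rho_0$ and drift
\begin{equation}\label{eq:tilt}
\big(v^i+\nabla\log\rho^i-\nabla V_i\big)(X^i_t).
\end{equation}
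Its marginals $f_t$ are positive, smooth in $x$, and piecewise $C^1$ in $t$. We write $\E$ for the expectation under $\Q^N$, and define
\[
H(t)=H(f_t|\bar\rho_t),\qquad F(t)=H(t)+\E K(t,X_t).
\]
By independence, $F(0)=0$.

\medskip
\noindent\textit{Step 1: $F$ controls $H$.}
Take the weights of Lemma \ref{l:orient}, and let $\tilde V_i=\sum_ja_{ij}g_0^N*m^j$. Then $2\gamma K$ is the average of $\sum_i\langle\tilde V_i,m^i\rangle$ over the random order. For each order, \eqref{eq:chain} with $\varphi_i=-\tilde V_i$ and Lemma \ref{l:fields} give
\[
-\E\sum_i\langle\tilde V_i,m^i\rangle\le H+\Lambda\,\E\sum_i\int\Psi(\tilde V_i)\le\big(1+C\iota(g_0)\big)H+o(N).
\]
Since $2\gamma>1$, by \eqref{eq:small} we can fix $g_0$ so that $1+C\iota(g_0)<2\gamma$. Then, uniformly in $t$,
\begin{equation}\label{eq:FH}
H(t)\le CF(t)+o(N).
\end{equation}

\medskip
\noindent\textit{Step 2: Evolution of $F$.}
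Put $A_i=\nabla_i\big(\log(f/\bar\rho)+K\big)$. The Fokker--Planck equation reads $\partial_tf=\sum_i\dv_i\big(f(A_i-v^i)\big)$. From $\partial_t\rho^i=-\dv(\rho^iv^i)$ we get
\[
-\E[\partial_t\log\bar\rho]=-\sum_i\E\big[v^i\cdot\nabla_i\log(f/\bar\rho)\big],\qquad \partial_tK=-\sum_i\int\rho^i\,v^i\cdot\nabla V_i .
\]
Therefore
\begin{equation}\label{eq:dF}
F'(t)=-\sum_i\E|A_i|^2+\sum_i\E\langle v^i\cdot\nabla V_i,m^i\rangle .
\end{equation}

\medskip
\noindent\textit{Step 3: Integration by parts along lines.}
Fix $i$ and $k$. Write $V=V_i$, $v=v^i_k$ and $\phi=\partial_k(\rho^iv)/\rho^i$. The functions $v$ and $\phi$ are bounded uniformly in $N$. Split $V=V^-+V^+$, where $V^-$ collects the terms $j<i$ and $V^+$ the terms $j>i$. Define
\[
\Gc=\{M_kV^-+M_kV^+\le1\},\qquad\theta^\pm=(1\wedge M_kV^\pm)^2,\qquad\psi=v\,(1-\one_\Gc e^V).
\]
The set $\Gc$ is a union of lines parallel to $e_k$. Integrating by parts in the $k$-th coordinate of $x_i$, we find
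\[
\E[\psi A_{i,k}]=\E\Big[\psi\,\partial_kV-\frac{\partial_k(\rho^i\psi)}{\rho^i}\Big]=\E\big[v\,\partial_kV-\phi\,(1-\one_\Gc e^V)\big],
\]
where functions on $\T$ are evaluated at $X^i_t$. Moreover $\int\rho^iv\,\partial_kV=-\int\rho^i\phi V$. Hence
\[
\E\langle v\,\partial_kV,m^i\rangle=\E[\psi A_{i,k}]+\E\big[\phi\,(1-\one_\Gc e^V)\big]+\E\int\rho^i\phi V .
\]
Let $\tau(z)=(z\wedge1)\vee(-1)$. On $\Gc$ we have $V=\tau(V^-)+\tau(V^+)$, $|V|\le1$ and $V^2\le2(\theta^-+\theta^+)$. Outside $\Gc$ we have $\theta^-+\theta^+\ge1/4$. In both cases,
\[
\psi^2+\big|1-\one_\Gc e^V+\tau(V^-)+\tau(V^+)\big|\le C(\theta^-+\theta^+).
\]
It follows that
\[
\E\langle v\,\partial_kV,m^i\rangle\le\E A_{i,k}^2+\sum_\pm\E\Big[C\theta^\pm(X^i_t)+\langle-\phi\,\tau(V^\pm),m^i\rangle+C\int|V^\pm-\tau(V^\pm)|\Big].
\]
The functions $\theta^-$ and $\phi\,\tau(V^-)$ are bounded, and they depend only on the particles $j<i$. So \eqref{eq:chain} applies to them in the natural order. It applies to $\theta^+$ and $\phi\,\tau(V^+)$ in the reverse order. Denote the corresponding conditional entropies by $H_i^-$ and $H_i^+$. We have $\tau(z)^2+|z-\tau(z)|\le\Phi(z)$, and Jensen's inequality on each line gives $\int\theta^\pm\le2\int\big(\Phi(V^\pm)+\Phi(\partial_kV^\pm)\big)$. Thus
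\[
\E\langle v\,\partial_kV,m^i\rangle\le\E A_{i,k}^2+C\sum_\pm\Big(H_i^\pm+\E\int\big(\Phi(V^\pm)+\Phi(\partial_kV^\pm)\big)\Big).
\]
We now apply Lemma \ref{l:fields} with $(\beta',\beta)=(1,2)$ and the weights $w_{ij}\one_{\{j<i\}}$ or $w_{ij}\one_{\{j>i\}}$. As kernels we take the positive and negative parts of $g_0$ and of $\partial_kg_0$. They are nonnegative and integrable, so $\iota$ is finite for each of them. Since $\Phi\le C\Psi$, summation over $i$ and $k$ in \eqref{eq:dF} gives $F'\le CH+o(N)$. With \eqref{eq:FH} and Gronwall's lemma, we conclude that
\begin{equation}\label{eq:oN}
\sup_{t\le T}H(f_t|\bar\rho_t)=o(N).
\end{equation}

\medskip
\noindent\textit{Step 4: Cost of the change of measure.}
Under $\bar\rho_t$, Hoeffding's inequality shows that $\delta^N_x$ leaves any neighbourhood of $\rho_t$ with probability at most $e^{-aN}$, for some $a>0$. By \eqref{eq:oN} and the entropy inequality, $\mu^N_t\to\rho_t$ in $\Q^N$-probability for each $t$.

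The difference between the drifts \eqref{eq:tilt} and \eqref{eq:sys} is
\[
\alpha_i=\Big(v^i+\nabla\log\rho^i+\sum_jw_{ij}\nabla g_0^N*\rho^j\Big)(X^i_t)+\sum_jw_{ij}\nabla g_1^N(X^i_t-X^j_t)-b(X^i_t,\nu^{i,N}_t).
\]
It is bounded uniformly in $N$. Block averages converge in $L^1(I;C^1(\T))$. The densities $(G_N\rho_t)^u$ are uniformly Lipschitz, so by Lemma \ref{l:local} they converge to $(G\rho_t)^u$ uniformly in $x$, in measure with respect to $u$. Lemma \ref{l:local} also applies to the last two terms. Hence $\alpha_{i(u)}-c^u_t(X^{i(u)}_t)\to0$ in measure. Girsanov's theorem and Proposition \ref{p:static}(ii) now give
\[
\limsup\frac1NH(\Q^N|\Pb^N)\le J(\rho,\fl).
\]
This bound and the exponential tightness under $\Pb^N$ imply that $\mu^N$ is tight under $\Q^N$. So the event $B=\{\mu^N\in B(\rho,\delta)\}$ satisfies $\Q^N(B)\to1$ for every $\delta>0$. The inequality $\Q^N(B)\log\Pb^N(B)\ge-H(\Q^N|\Pb^N)-\log2$ completes the proof.
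\end{proof}

\begin{Proposition}\label{p:approx}
If $\mu\in\Ac_r$ and $J(\mu)<\infty$, then there are regular flows $\rho_n\to\mu$, with fluxes $\fl_n$, such that $\limsup_nJ(\rho_n,\fl_n)\le J(\mu)$.
\end{Proposition}

\begin{proof}
See Appendix \ref{a:approx}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{p:upper} and a finite covering, (i) holds for compact sets. Exponential tightness extends it to closed sets. Propositions \ref{p:lower} and \ref{p:approx} and the lower semicontinuity of $\overline J$ give $\overline J\le J$ on $\Ac_r$, which is (ii).

Assume now that $\nabla g\in L^{d,\infty}$, and let $J(\mu)<\infty$. By the Poincar\'e inequality, $g$ has bounded mean oscillation. The John--Nirenberg inequality then gives $\int e^{a|g|}<\infty$ for some $a>0$. Since $G$ is bounded, the entropy inequality yields
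\[
\|V^u_t\|_\infty\le\frac{\|G\|_\infty}a\Big(\Sc(\mu_t)+\log\int e^{a|g|}\Big)\le C ,
\]
uniformly in $(t,u)$. Put $\varphi=(\mu^u_te^{V^u_t})^{1/2}$. By \eqref{eq:acl}, $\varphi\in H^1(\T)$ and $\|\nabla\varphi\|_2^2\le C\int|A^u_t|^2\mu^u_t$, while $\|\varphi\|_2\le C$. For $1/p=1-2/(3d)$, the Gagliardo--Nirenberg inequality reads $\|\varphi\|_{2p}\le C\|\varphi\|_{H^1}^{1/3}\|\varphi\|_2^{2/3}$. Therefore
\[
\|\mu^u_t\|_p^3\le C\|\varphi\|_{2p}^6\le C\Big(1+\int|A^u_t|^2\mu^u_t\Big).
\]
The right-hand side is integrable in $(t,u)$, so $\mu\in\Ac_d$. It follows that $J=\underline J=\overline J$ everywhere. In particular, $J$ is lower semicontinuous and the full LDP holds. The level sets of $J$ are compact by exponential tightness \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:orient}}\label{a:orient}

Let $\tau_1,\dots,\tau_N$ be independent and uniform on $[0,1]$, and let $j$ precede $i$ when $\tau_j<\tau_i$. For a small $\delta>0$, define
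\[
E_i=\Big\{\tau_i\ge\delta,\ \sum_lw_{il}\one_{\{\tau_l<\tau_i\}}\le(1+\delta)\tau_i\Big\},\qquad
\tilde a_{ij}=\frac{w_{ij}}{\tau_i}\,\one_{\{\tau_j<\tau_i\}}\one_{E_i}.
\]
Given $\tau_i=s\ge\delta$ and $\tau_j<s$, the sum in $E_i$ has mean at most $s+1/D_N$ and variance at most $1/D_N$. By Chebyshev's inequality, $E_i$ has conditional probability $1-o(1)$, uniformly in $i,j,s$. Hence $\E\tilde a_{ij}=p_{ij}w_{ij}$, with $1-2\delta\le p_{ij}\le1$ for large $N$. The weights $a_{ij}=\gamma\tilde a_{ij}/p_{ij}$ have the required properties as soon as $\gamma(1+\delta)/(1-2\delta)\le\beta'$.

To prove \eqref{eq:stab}, put $\tilde V_i=\sum_ja_{ij}q(\cdot-x_j)$. The average of $\sum_i\tilde V_i(x_i)$ over the random order is $2\gamma\sum_{i<j}w_{ij}q(x_i-x_j)$. By convexity,
\[
e^{\tilde V_i}-1\le\sum_j\frac{a_{ij}}\beta\big(e^{\beta q(\cdot-x_j)}-1\big),\qquad\text{so}\qquad
\int e^{\varphi^i+\tilde V_i}\le\int e^{\varphi^i}+e^L\int(e^{\beta q}-1).
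\]
For a fixed order, let $Y=\sum_i(\varphi^i+\tilde V_i)(x_i)$. We integrate $e^Y$ from the last variable to the first, and use $\E_fY\le S(f)+\log\int e^Y$. Averaging over the order gives \eqref{eq:stab}. \qed

\subsection{Proof of Proposition \ref{p:static}}\label{a:static}

Put $\Fc_N(f)=S(f)+\kappa\E_fU_N+N\E_f\Gamma(\delta^N_x)$, so that $H(f|\Pb^N_0)=\Fc_N(f)+\log Z_N$.

\medskip
\noindent\textit{Step 1: Lower limit.}
Let $\delta^N_x\to\mu$ in probability under $f_N$. For $\varphi$ continuous on $I\times\T$, we apply \eqref{eq:stab} to the block averages of $\varphi$. Recall that $\Sc(\mu)$ is the supremum over $\varphi$ of $\langle\varphi,\mu\rangle-\int_I\log\int e^{\varphi(u,\cdot)}\dd u$. The choice $q=0$ thus gives $\liminf S(f_N)/N\ge\Sc(\mu)$.

We claim that $\liminf\Fc_N(f_N)/N\ge\Fc(\mu)$. For $\kappa=0$ this is now proved. For $\kappa=1$ we may assume that $\Sc(\mu)<\infty$, by \eqref{eq:coer}. Use $g^N\ge g_1^N-(g_0^-)^N$, then \eqref{eq:stab} with $q=(g_0^-)^N$, and then Lemma \ref{l:local}. This gives
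\[
\liminf\frac{\Fc_N(f_N)}N\ge\langle\varphi,\mu\rangle-\int_I\log\Big(\int e^{\varphi(u,\cdot)}+e^{\|\varphi\|_\infty}\int(e^{\beta g_0^-}-1)\Big)\dd u+\Ec_{g_1}(\mu)+\Gamma(\mu).
\]
We pass to the limit by \eqref{eq:small} and \eqref{eq:Elim}, and take the supremum over $\varphi$. The claim follows.

\medskip
\noindent\textit{Step 2: Upper limit.}
Let $\rho$ have a bounded density. Under $\bar\rho$ we have $\delta^N_x\to\rho$ in probability. By convexity, $S(\bar\rho)\le N\Sc(\rho)$. By Lemma \ref{l:local},
\[
\frac1N\E_{\bar\rho}U_N=\frac12\int_I\langle g^N*(G_N\rho)^u,\rho^u\rangle\dd u\to\Ec(\rho).
\]
Hence $\limsup\Fc_N(\bar\rho)/N\le\Fc(\rho)$.

\medskip
\noindent\textit{Step 3: The partition function.}
It remains to show that $-\frac1N\log Z_N=\frac1N\min\Fc_N$ tends to $\inf\Fc$. If $\Fc(\mu)<\infty$, the bounded densities $\mu_L^u=\mu^u\wedge L+\int(\mu^u-L)^+$ are at most $\mu^u+1$. So $\Fc(\mu_L)\to\Fc(\mu)$ by dominated convergence, and Step 2 bounds the upper limit by $\inf\Fc$.

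For the lower limit, take a subsequence that realizes it and along which the law of $\delta^N_x$ under $\Pb^N_0$ converges. Let $\mu$ be in the support of the limit. There are radii $\delta_N\to0$ such that $\Pb^N_0(\delta^N_x\in B(\mu,\delta_N))=e^{-o(N)}$. The conditioned laws $f_N$ satisfy $\Fc_N(f_N)=-\log Z_N+o(N)$, and Step 1 applies to them. Finally, $\inf\Fc$ is finite by \eqref{eq:coer} and Step 2. \qed

\subsection{Proof of Proposition \ref{p:apriori}}\label{a:apriori}

Let $\pi_N=Z_\pi^{-1}e^{-U_N}$ be the Gibbs measure. Let $\mathbf R$ be the law of the stationary solution of \eqref{eq:sys} with $b=0$. It is invariant under time reversal. By \eqref{eq:coer} and Jensen's inequality, $|\log Z_\pi|\le CN$.

\medskip
\noindent\textit{Step 1: Comparison with $\mathbf R$.}
We claim that, for some $a>0$,
\begin{equation}\label{eq:dom}
\E_{\Pb^N}\big[(\mathrm d\Pb^N/\mathrm d\mathbf R)^a\big]\le e^{CN}.
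\end{equation}
Given $X_0$, the Girsanov factor of the bounded drift $b$ satisfies such a bound. If $\kappa=1$, the initial density ratio is at most $e^{CN}$. If $\kappa=0$, it is at most $e^{CN+U_N}$, and $\Pb^N_0\le e^{CN}\mathrm dx$. In this case we integrate one variable at a time, and Jensen's inequality gives $\int e^{aU_N}\le(\int e^{a|g|})^N$. This proves \eqref{eq:dom}.

If $H(\Q|\Pb^N)\le C_1N$, then \eqref{eq:dom} and the entropy inequality give $H(\Q|\mathbf R)\le CN$. Hence $H(f_t|\pi_N)\le CN$, and $S(f_t)\le CN$ by \eqref{eq:coer}.

\medskip
\noindent\textit{Step 2: Exponential tightness.}
Let $\varphi$ be smooth on $I\times\T$. We apply It\^o's formula under $\mathbf R$ forward and backward in time, and subtract. The drift terms cancel, and
\[
\langle\varphi,\mu^N_t-\mu^N_s\rangle=\tfrac12(Y_t-Y_s)-\tfrac12(\hat Y_{T-s}-\hat Y_{T-t}).
\]
Here $Y$ and $\hat Y$ are martingales for the forward and the reversed filtration. Their quadratic variations grow at rate at most $2\|\nabla\varphi\|_\infty^2/N$. The exponential martingale inequality, \eqref{eq:dom} and H\"older's inequality give
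\begin{equation}\label{eq:modulus}
\Pb^N\Big(\sup_{|t-s|\le\delta}|\langle\varphi,\mu^N_t-\mu^N_s\rangle|>\theta\Big)\le\frac{CT}\delta\exp\Big(CN-\frac{N\theta^2}{C_\varphi\,\delta}\Big),\qquad\delta\le T.
\end{equation}
For each $n$, the right-hand side is at most $e^{-nN}$ once $\delta$ is small enough. We apply this to a countable dense family of $\varphi$ and a sequence $\theta\to0$. Since $\Mc$ is compact, the Arzel\`a--Ascoli theorem gives exponential tightness.

\medskip
\noindent\textit{Step 3: The field $A$.}
For a smooth vector field $\psi(t,x)$ on $(\T)^N$, let $Y=\int_0^T\psi\cdot(\mathrm dX+\nabla U_N\dd t)$. Let $\hat Y$ be the same It\^o integral along the reversed path, with the field $\psi(T-t,\cdot)$. The two Stratonovich integrals against $\mathrm dX$ are opposite, so
\[
Y+\hat Y=2\int_0^T(\psi\cdot\nabla U_N-\dv\psi)\dd t .
\]
Both $\exp(Y-\int|\psi|^2\dd t)$ and $\exp(\hat Y-\int|\psi|^2\dd t)$ have mean one under $\mathbf R$. By the entropy inequality,
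\[
\E_\Q\int_0^T(\psi\cdot\nabla U_N-\dv\psi)\dd t\le H(\Q|\mathbf R)+\E_\Q\int_0^T|\psi|^2\dd t .
\]
We scale $\psi$ and apply the Riesz representation theorem. This gives a field $A$ with $\E_\Q\int|A|^2\dd t\le4H(\Q|\mathbf R)$ that satisfies \eqref{eq:ibp} for smooth $\psi$. Since each $f_t$ has a density, the general case follows by mollification and bounded convergence. \qed

\subsection{Proof of Proposition \ref{p:approx}}\label{a:approx}

Let $p'$ be the conjugate exponent of $p$. By \eqref{eq:class}, $1+\frac1{2p'}=\frac1r+\frac1p$. The weak Young inequality, or Young's inequality if $r=1$, therefore gives
\begin{equation}\label{eq:young}
\big\||\nabla g|*\nu\big\|_{2p'}\le C\|\nu\|_p .
\end{equation}
Since $G$ is bounded, $|\nabla g|*G\mu\in L^3_{t,u}L^{2p'}_x$. By H\"older's inequality, $|\nabla g|*G\mu$ and $\nabla V$ belong to $L^2(\mu)$. In particular $\nabla\mu=\mu(A-\nabla V)$, with $A-\nabla V\in L^2(\mu)$. Let $c$ be any control in Definition \ref{d:rate}, and let $v\in L^2(\mu)$ be the velocity in \eqref{eq:ce}. Set
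\[
\rho^\eps=(1-\eps)\,\mu*\eta_\eps+\eps,\qquad\fl^\eps=(1-\eps)\,(\mu v)*\eta_\eps .
\]
Then $\rho^\eps\to\mu$ in $C([0,T];\Mc)$. By \eqref{eq:ce}, we may choose versions such that $\rho^\eps_t=\rho^\eps_0-\int_0^t\dv\fl^\eps\dd s$ for a.e.\ $u$ and all $t$. Define $c^\eps$ and $J(\rho^\eps,\fl^\eps)$ as for regular flows.

\medskip
\noindent\textit{Step 1: The running cost.}
By Jensen's inequality, $\iiint|\fl^\eps|^2/\rho^\eps\le\iiint|v|^2\mu$. Moreover $\fl^\eps/\sqrt{\rho^\eps}\to\sqrt\mu\,v$ a.e.\ on $\{\mu>0\}$. By Fatou's lemma, this convergence holds strongly in $L^2$. In the same way, $\nabla\rho^\eps/\sqrt{\rho^\eps}\to\sqrt\mu\,(A-\nabla V)$ in $L^2$. Since $\rho^\eps\to\mu$ in $L^3_{t,u}L^p_x$, inequality \eqref{eq:young} gives $\sqrt{\rho^\eps}\,\nabla g*G\rho^\eps\to\sqrt\mu\,\nabla V$ in $L^2$. The term containing $b$ converges because $b$ is bounded and continuous. Hence $\sqrt{\rho^\eps}c^\eps\to\sqrt\mu\,c$ in $L^2$.

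\medskip
\noindent\textit{Step 2: The initial cost.}
We have $\Sc(\rho^\eps_0)\le\Sc(\mu_0)$ and $\Gamma(\rho^\eps_0)\to\Gamma(\mu_0)$. When $\kappa=1$ we must also treat the energy. Choose a time $s$ such that $\mu_s\in L^3_uL^p_x$. For a smooth even kernel $q$, equation \eqref{eq:ce} gives
\[
\Ec_q(\mu_0)=\Ec_q(\mu_s)-\int_0^s\!\!\int_I\int_{\T}\big(\nabla q*G\mu\big)\cdot v\,\mu .
\]
We use this identity for two families of kernels: $q=g*\eta_\eps*\eta_\eps$, and $q=g_1$ in the double limit of \eqref{eq:split}. In both cases the last integral tends to $\int_0^s\iint\nabla V\cdot v\,\mu$, by \eqref{eq:young} and $|\nabla T_Lg|\le|\nabla g|$. In both cases $\Ec_q(\mu_s)\to\Ec(\mu_s)$. For the first family this holds because $V_s\in L^\infty_uL^{2p'}_x$, by \eqref{eq:young} and the Poincar\'e inequality. For the second it is \eqref{eq:Elim}.

So $\Ec_q(\mu_0)$ has the same limit for both families, and this limit is $\Ec(\mu_0)$ by \eqref{eq:Elim}. The first family gives $\Ec_q(\mu_0)=\Ec(\mu_0*\eta_\eps)$, and $\Ec(\rho_0^\eps)=(1-\eps)^2\Ec(\mu_0*\eta_\eps)+O(\eps)$. Hence $\limsup_\eps J_0(\rho^\eps_0)\le J_0(\mu_0)$.

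\medskip
\noindent\textit{Step 3: Regularity in time and in the label.}
Fix $\eps$. We have $\rho^\eps\ge\eps$, and each $x$-derivative of $\rho^\eps$ is bounded. Each $x$-derivative of $\fl^\eps$ is bounded by a multiple of $y(t,u)=\int|v^u_t|\mu^u_t$, which belongs to $L^2([0,T]\times I)$. Consider the time grid of mesh $T/n$. For the labels with $\int_0^Ty\dd t\le n$, replace $\fl^\eps$ by its average on each grid interval, and $\rho^\eps$ by its piecewise linear interpolation. For the other labels, replace $\fl^\eps$ by $0$ and $\rho^\eps_t$ by $\rho^\eps_0$.

The resulting flows are regular and start from $\rho^\eps_0$. As $n\to\infty$ they converge to $\rho^\eps$ in $C([0,T];C^1(\T))$, for a.e.\ $u$ and with uniform bounds. Their fluxes converge to $\fl^\eps$ in $L^2_{t,u}L^\infty_x$. So their costs converge to $J(\rho^\eps,\fl^\eps)$. A diagonal argument in $n$, $\eps$ and $c$ completes the proof. \qed

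\end{document}
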